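# A short proof of the characterization of sufficient cause interactions with dichotomous exposures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjunction of binary causes is irreducible if every sufficient cause representation of the potential outcomes has a term containing it. VanderWeele and Richardson characterized irreducibility by a counterfactual condition and used it to derive empirical tests. The characterization is obtained here, in full generality, by evaluating a single maximum. The tests for irreducible and singular interactions, with or without monotonicity, then follow by counting the components of a forest. The same count shows that the tests for irreducibility are complete when all the causes are monotonic and appear in the conjunction.

## 1. Introduction

In Rothman's model [7], an outcome occurs once all the components of at least one sufficient cause are in place. Different lists of sufficient causes can generate the same potential outcomes, so it is natural to ask what all such lists have in common. VanderWeele and Robins [9] gave conditions under which two causes must appear together in every list. VanderWeele and Richardson [8] treated any number of causes. Their main result [8, Theorem 3.2] states that a conjunction is unavoidable in this sense exactly when, for some individual and some setting of the other causes, the outcome occurs under the conjunction and disappears if any one component is switched off. Their tests for irreducibility all rest on this theorem.

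For the harder direction, the proof in [8] builds a representation from two families of conjunctions, each with its own co-causes, and verifies it by cases. The other direction is a separate argument by contradiction. Later work has extended the framework [6, 12] and recast the two-factor case in Boolean algebra [4], but we know of no simpler proof of the general theorem.

We start from the observation that each conjunction has a *largest* possible co-cause. There is therefore only one candidate for a representation avoiding a given conjunction that needs to be examined. Its value can be computed in one line, without cases, and that line gives both directions. For the tests under monotonicity, [8] roots a tree at a vertex chosen for each individual and matches the remaining vertices with edges. We note instead that the contrast being tested is a potential outcome minus the number of components of a forest.

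The ingredients have precedents. Writing a Boolean function as a disjunction of its implicants is classical [5], as is inspecting the neighbors of a point to recognize an essential prime implicant. The canonical representation of VanderWeele and Robins [10] has co-causes that record *minimal* sufficiency. Ours record sufficiency alone, which makes them monotone in the conjunction. The forest count is the one behind the Hunter–Worsley inequality [2, 11]. No result of these papers or of [8] is assumed below.

Section 2 fixes notation and Section 3 proves the main theorem. Sections 4 and 5 derive the tests for irreducible and singular interactions. Section 6, which is not needed for the earlier sections, addresses a conjecture of [8] on the completeness of the tests. Section 7 concludes.

## 2. Notation and basic concepts

Let $\mathbf C$ be a finite set of binary causes. A *literal* is a cause $X$ or its complement $\overline X=1-X$. A *conjunction* is a set of literals containing no complementary pair. We identify an assignment $\mathbf c$ to $\mathbf C$ with the set of literals that it makes equal to 1, so a conjunction $\mathbf T$ holds under $\mathbf c$ exactly when $\mathbf T\subseteq\mathbf c$. The maximum of an empty set is 0.

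For a conjunction $\mathbf S$, let $\mathbf c^{\mathbf S}$ be the assignment obtained from $\mathbf c$ by setting every literal of $\mathbf S$ to 0. We write $\mathbf c^L$ when $\mathbf S=\{L\}$, so that $\mathbf c^L=\mathbf c$ if $L\notin\mathbf c$. For every $\mathbf c$ and $L$,

$$
\text{the assignments containing }\mathbf c\setminus\{L\}\text{ are }\mathbf c\text{ and }\mathbf c^L. \tag{2.1}
$$

### 2.1. Potential outcomes

Each individual $\omega$ in a population $\Omega$ has a potential outcome $D_{\mathbf c}(\omega)\in\{0,1\}$ for every assignment $\mathbf c$. Relations written without $\omega$ hold for all individuals. The observed outcome $D$ equals $D_{\mathbf c}$ when the observed exposure is $\mathbf c$ (consistency).

### 2.2. Sufficient cause representations

The next two definitions are those of [8], in the present notation.

**Definition 2.1.** A *representation* is a finite list of pairs $(A_i,\mathbf B_i)$ such that

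$$
D_{\mathbf c}=\max\{A_i:\mathbf B_i\subseteq\mathbf c\}\qquad\text{for all }\mathbf c. \tag{2.2}
$$

Here each $\mathbf B_i$ is a conjunction, and its *co-cause* $A_i$ is a binary random variable on $\Omega$ that does not depend on $\mathbf c$.

**Definition 2.2.** A representation *avoids* a conjunction $\mathbf B$ if $\mathbf B\nsubseteq\mathbf B_i$ for all $i$. The conjunction $\mathbf B$ is *irreducible* if no representation avoids it.

**Example 1.** Suppose that, for every individual, the outcome occurs exactly when at least two of $X_1,X_2,X_3$ equal 1. With all co-causes equal to 1, the three pairs $\{X_i,X_j\}$ give a representation. So do the four assignments under which the outcome occurs. Only the first representation avoids $\{X_1,X_2,X_3\}$, and neither avoids $\{X_1,X_2\}$.

## 3. Irreducible conjunctions

**Theorem 3.1** ([8, Theorem 3.2]). *A conjunction $\mathbf B$ is irreducible if and only if, for some individual $\omega$ and some assignment $\mathbf c$,*

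$$
D_{\mathbf c}(\omega)>\max_{L\in\mathbf B}D_{\mathbf c^L}(\omega). \tag{3.1}
$$

We call such an individual a *witness at $\mathbf c$*. Condition (3.1) forces $\mathbf B\subseteq\mathbf c$, since otherwise $\mathbf c^L=\mathbf c$ for some $L\in\mathbf B$. Thus, if $\mathbf C_2$ denotes the causes not appearing in $\mathbf B$, the condition says that for some $\omega$ and $\mathbf c_2$,

$$
D_{\mathbf B=\mathbf 1,\mathbf C_2=\mathbf c_2}(\omega)=1
\quad\text{and}\quad
D_{\mathbf B\setminus\{L\}=\mathbf 1,\,L=0,\,\mathbf C_2=\mathbf c_2}(\omega)=0\ \text{ for all }L\in\mathbf B.
$$

This is the form in which it appears in [8].

*Proof.* For each conjunction $\mathbf T$ and each assignment $\mathbf c$, put

$$
A^*_{\mathbf T}=\min\{D_{\mathbf c'}:\mathbf c'\supseteq\mathbf T\},
\qquad
F_{\mathbf c}=\max\{A^*_{\mathbf T}:\mathbf T\subseteq\mathbf c,\ \mathbf B\nsubseteq\mathbf T\}.
$$

Then $F_{\mathbf c}\le D_{\mathbf c}$. If equality holds for all $\mathbf c$, the pairs $(A^*_{\mathbf T},\mathbf T)$ with $\mathbf B\nsubseteq\mathbf T$ form a representation avoiding $\mathbf B$. Any representation avoiding $\mathbf B$ in turn forces equality, because (2.2) gives $A_i\le A^*_{\mathbf B_i}$. So $\mathbf B$ is irreducible if and only if $F_{\mathbf c}(\omega)<D_{\mathbf c}(\omega)$ for some $\omega$ and $\mathbf c$.

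The sets $\mathbf T$ in the maximum are the subsets of the sets $\mathbf c\setminus\{L\}$, $L\in\mathbf B$, and $A^*_{\mathbf T}$ is nondecreasing in $\mathbf T$. Hence, by (2.1),

$$
F_{\mathbf c}=\max_{L\in\mathbf B}A^*_{\mathbf c\setminus\{L\}}=\max_{L\in\mathbf B}\,\min(D_{\mathbf c},D_{\mathbf c^L}), \tag{3.2}
$$

which is less than $D_{\mathbf c}$ at $\omega$ exactly when (3.1) holds. ∎

The conjunctions that do the work in the construction of [8] are all of the form $\mathbf c\setminus\{L\}$. Here they do not have to be proposed and checked, since they arise as the maximizers in (3.2).

**Example 1 (Revisited).** Since $D_{110}=1$ and $D_{010}=D_{100}=0$, the pair $\{X_1,X_2\}$ is irreducible. For $\{X_1,X_2,X_3\}$ the only candidate assignment is $111$, and (3.1) fails there because $D_{110}=1$.

## 4. Tests for irreducibility

### 4.1. Counterfactual conditions

**Definition 4.1.** A literal $L$ has a *positive monotonic effect* if $D_{\mathbf c^L}\le D_{\mathbf c}$ for all $\mathbf c$.

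Let $\mathbf B_+\subseteq\mathbf B$ be a set of literals with positive monotonic effects. Let $\mathfrak T$ be the edge set of a tree on $\mathbf B_+$, with $\mathfrak T=\varnothing$ if $\mathbf B_+=\varnothing$. Fix an assignment $\mathbf c\supseteq\mathbf B$, write $d_{\mathbf S}=D_{\mathbf c^{\mathbf S}}$ for $\mathbf S\subseteq\mathbf B$, and define

$$
\Delta=d_\varnothing-\sum_{L\in\mathbf B}d_L+\sum_{\mathbf E\in\mathfrak T}d_{\mathbf E}.
$$

The following result contains [8, Theorem 4.11].

**Theorem 4.2.** *We have $\Delta(\omega)=1$ if $\omega$ is a witness at $\mathbf c$, and $\Delta(\omega)\le0$ otherwise. In particular, if $\Delta(\omega)>0$ for some $\omega$, then $\mathbf B$ is irreducible.*

*Proof.* Let $\mathbf V=\{L\in\mathbf B:d_L(\omega)=1\}$. By monotonicity, every edge $\mathbf E\in\mathfrak T$ with $d_{\mathbf E}(\omega)=1$ has both ends in $\mathbf V$, so these edges form a forest on $\mathbf V$. In a forest, the number of vertices minus the number of edges is the number $\kappa$ of components. Thus

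$$
\Delta(\omega)=d_\varnothing(\omega)-\kappa.
$$

This equals 1 if $d_\varnothing(\omega)=1$ and $\mathbf V=\varnothing$, and is at most 0 otherwise. The last assertion follows from Theorem 3.1. ∎

### 4.2. Empirical conditions

Suppose that covariates $\mathbf W$ suffice to adjust for confounding, meaning that each potential outcome is independent of $\mathbf C$ given $\mathbf W$. Fix a stratum $\mathbf w$ and put

$$
q(\mathbf S)=E[D\mid\mathbf C=\mathbf c^{\mathbf S},\mathbf W=\mathbf w].
$$

As in [8], the conditioning events are assumed to have positive probability.

**Corollary 4.3.** *The proportion of witnesses at $\mathbf c$ in the stratum $\mathbf w$ is at least*

$$
q(\varnothing)-\sum_{L\in\mathbf B}q(L)+\sum_{\mathbf E\in\mathfrak T}q(\mathbf E). \tag{4.1}
$$

*In particular, $\mathbf B$ is irreducible if (4.1) is positive.*

*Proof.* Consistency and conditional independence give $q(\mathbf S)=E[d_{\mathbf S}\mid\mathbf W=\mathbf w]$, so (4.1) equals $E[\Delta\mid\mathbf W=\mathbf w]$. Apply Theorem 4.2. ∎

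This gives [8, Corollary 4.12]. Taking $\mathbf B_+=\varnothing$ gives the test without monotonicity [8, Theorem 4.3].

## 5. Singular interactions

**Definition 5.1.** A conjunction $\mathbf T$ is a *sufficient cause* for $\omega$ if $A^*_{\mathbf T}(\omega)=1$, and is *minimal* if no proper subset is also one. A conjunction $\mathbf B$ is *singular for $\omega$* if it is the only minimal sufficient cause for $\omega$. It is *singular* if it is singular for some individual.

**Theorem 5.2** ([8, Theorem 5.2]). *$\mathbf B$ is singular for $\omega$ if and only if the assignments with $D_{\mathbf c}(\omega)=1$ are exactly those containing $\mathbf B$.*

*Proof.* Since $A^*_{\mathbf T}$ is nondecreasing in $\mathbf T$, singularity means that the sufficient causes for $\omega$ are exactly the conjunctions containing $\mathbf B$. As $A^*_{\mathbf c}=D_{\mathbf c}$, this implies the stated condition. Conversely, under that condition every $\mathbf T\supseteq\mathbf B$ is sufficient. A conjunction omitting some $L\in\mathbf B$ is not, because it extends to an assignment with $L=0$. ∎

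Now suppose $|\mathbf B|=|\mathbf C|$, and use the notation of Section 4 with $\mathbf c=\mathbf B$. Put $\mathbf B'=\mathbf B\setminus\mathbf B_+$ and

$$
\Delta^{\rm sing}=\Delta-\sum_{\mathbf S\subseteq\mathbf B',\,|\mathbf S|\ge2}d_{\mathbf S}.
$$

**Theorem 5.3** ([8, Theorem 5.5 and Corollary 5.6]). *If $\Delta^{\rm sing}(\omega)>0$, then $\mathbf B$ is singular for $\omega$. Consequently, under the assumptions of Section 4.2, $\mathbf B$ is singular if*

$$
q(\varnothing)-\sum_{L\in\mathbf B_+}q(L)-\sum_{\varnothing\ne\mathbf S\subseteq\mathbf B'}q(\mathbf S)+\sum_{\mathbf E\in\mathfrak T}q(\mathbf E)>0. \tag{5.1}
$$

*Proof.* Suppose $\Delta^{\rm sing}(\omega)>0$. By Theorem 4.2, $d_\varnothing(\omega)=1$, and $d_{\mathbf S}(\omega)=0$ whenever $\mathbf S$ is a singleton or a nonempty subset of $\mathbf B'$. Every other nonempty subset of $\mathbf B$ arises from one of these by adding literals of $\mathbf B_+$, which cannot increase $d_{\mathbf S}$. So Theorem 5.2 applies. Finally, the left side of (5.1) is $E[\Delta^{\rm sing}\mid\mathbf W=\mathbf w]$. ∎

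## 6. Completeness of the tests under monotonicity

When all causes act monotonically, VanderWeele and Richardson [8, Section 4.5] conjectured that the failure of irreducibility restricts the observed law only through the tree conditions. They report a computer verification for $|\mathbf C|\le4$. Counting components proves the conjecture whenever $|\mathbf B|=|\mathbf C|$, and Example 2 below shows that this proviso is needed.

The closest earlier result is that of Boros et al. [1], who showed that the Hunter–Worsley bound is tight when only lower bounds on pairwise intersections are prescribed. Here risks of all orders must be matched. We use Kruskal's greedy tree [3] and the standard device of expressing its weight as an integral of component counts.

**Theorem 6.1.** *Let $|\mathbf B|=|\mathbf C|\ge1$, and let $q$ be a function from the subsets of $\mathbf B$ to $[0,1]$ that is nonincreasing under inclusion. Suppose that (4.1) is at most 0 for every tree on $\mathbf B$. Then there is a population in which every literal of $\mathbf B$ has a positive monotonic effect, $E[d_{\mathbf S}]=q(\mathbf S)$ for all $\mathbf S$, and $\mathbf B$ is not irreducible.*

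Monotonicity alone already requires $q$ to be nonincreasing. To reproduce a law of $(D,\mathbf C,\mathbf W)$, apply the theorem in each stratum and draw the potential outcomes independently of $\mathbf C$ given $\mathbf W$.

*Proof.* Call a nonincreasing binary function $\mathbf S\mapsto d_{\mathbf S}$ a *type* if $d_L=1$ for some $L$. Every type has $d_\varnothing=1$ and is not a witness. Say that a nonnegative weighting of the types *fits* if it gives weight $q(\mathbf S)$ to $\{d_{\mathbf S}=1\}$ for each nonempty $\mathbf S$. We need a fitting weighting of total $q(\varnothing)$, since the remaining probability can be given to $d\equiv0$. By convexity, it suffices to find one of total at most $q(\varnothing)$ and one of total at least $q(\varnothing)$.

For $0\le t<1$, let $G_t$ be the graph with vertex set $\mathbf V_t=\{L:q(L)>t\}$ whose edges are the pairs $\mathbf E$ with $q(\mathbf E)>t$. Each nonempty $\mathbf K\subseteq\mathbf V_t$ defines a type by

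$$
d^{\,t,\mathbf K}_{\mathbf S}=1\iff\mathbf S\subseteq\mathbf K\text{ and }q(\mathbf S)>t.
$$

We form two weightings by integrating over $t$. The first puts unit mass on $d^{\,t,\mathbf V_t}$ whenever $\mathbf V_t\neq\varnothing$. The second puts unit mass on $d^{\,t,\mathbf K}$ for each component $\mathbf K$ of $G_t$. A nonempty $\mathbf S$ with $q(\mathbf S)>t$ is a clique of $G_t$, so it lies in $\mathbf V_t$ and in exactly one component. Hence both weightings fit. The first has total $\max_Lq(L)\le q(\varnothing)$.

For the second, build a tree $\mathfrak T$ by scanning all pairs in nonincreasing order of $q$ and keeping those that close no cycle. The edges of $G_t$ are scanned before all others, so those that are kept form a forest on $\mathbf V_t$ with the same components as $G_t$. The second total is therefore

$$
\int_0^1\Bigl(|\mathbf V_t|-\bigl|\{\mathbf E\in\mathfrak T:q(\mathbf E)>t\}\bigr|\Bigr)\,dt
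=\sum_{L\in\mathbf B}q(L)-\sum_{\mathbf E\in\mathfrak T}q(\mathbf E),
$$

which is at least $q(\varnothing)$ by hypothesis. The resulting population has no witness, so $\mathbf B$ is not irreducible by Theorem 3.1. ∎

**Example 2.** Let $\mathbf C=\{X_1,X_2,X_3\}$ and $\mathbf B=\{X_1,X_2\}$. Suppose that half the population responds as $\max(x_1,x_2)$ and half as $x_1x_2x_3$. The risk is 1 at $111$, is 0 at $000$ and $001$, and is $1/2$ elsewhere. The contrast (4.1) equals $-1/2$ at $x_3=0$ and 0 at $x_3=1$, so neither test detects an interaction.

Now take any population with these risks in which all three causes have positive monotonic effects. Ordered variables with equal means agree almost surely, so

$$
D_{101}=D_{100}=D_{110}=D_{010}=D_{011}\quad\text{almost surely}.
$$

Half the individuals are then witnesses at $111$, and $\mathbf B$ is irreducible. Thus the tree conditions need not be complete when a monotonic cause lies outside $\mathbf B$.

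## 7. Concluding remarks

The first paragraph of the proof of Theorem 3.1 uses nothing special about the condition $\mathbf B\nsubseteq\mathbf T$. For any family of permitted conjunctions, a representation within that family exists exactly when the co-causes $A^*_{\mathbf T}$ provide one. Other notions of interaction defined by forbidding conjunctions can therefore be characterized by evaluating the corresponding maximum. We have not determined the full set of empirical restrictions in the setting of Example 2.

## References

[1] Boros, E., Scozzari, A., Tardella, F. and Veneziani, P. (2014). Polynomially computable bounds for the probability of the union of events. *Math. Oper. Res.* **39** 1311–1329.

[2] Hunter, D. (1976). An upper bound for the probability of a union. *J. Appl. Probab.* **13** 597–603.

[3] Kruskal, J. B. (1956). On the shortest spanning subtree of a graph and the traveling salesman problem. *Proc. Amer. Math. Soc.* **7** 48–50.

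[4] Panov, V. G. and Nagrebetskaya, Yu. V. (2013). An algebraic interpretation of 2-factor binary sufficient component cause theory (in Russian). *Trudy SPIIRAN* **26** 277–296.

[5] Quine, W. V. (1952). The problem of simplifying truth functions. *Amer. Math. Monthly* **59** 521–531.

[6] Ramsahai, R. R. (2013). Probabilistic causality and detecting collections of interdependence patterns. *J. R. Stat. Soc. Ser. B* **75** 705–723.

[7] Rothman, K. J. (1976). Causes. *Am. J. Epidemiol.* **104** 587–592.

[8] VanderWeele, T. J. and Richardson, T. S. (2012). General theory for interactions in sufficient cause models with dichotomous exposures. *Ann. Statist.* **40** 2128–2161. arXiv:1301.6921.

[9] VanderWeele, T. J. and Robins, J. M. (2008). Empirical and counterfactual conditions for sufficient cause interactions. *Biometrika* **95** 49–61.

[10] VanderWeele, T. J. and Robins, J. M. (2009). Minimal sufficient causation and directed acyclic graphs. *Ann. Statist.* **37** 1437–1465.

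[11] Worsley, K. J. (1982). An improved Bonferroni inequality and applications. *Biometrika* **69** 297–302.

[12] Zaidi, J. M. and VanderWeele, T. J. (2021). Sufficient cause interactions for categorical and ordinal outcomes. *Statist. Sinica* **31** 2195–2212.
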